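\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\begin{document}

\title{Heegaard genus and pinching along a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=V\cup_T W$ be a compact orientable 3--manifold with empty or toral boundary, where $T=\partial W$ is a torus. Let $N$ be obtained by replacing $W$ with a solid torus whose meridian is the rational longitude of $W$. We show that the Heegaard genera satisfy $g(M)\ge g(N)$, provided that no Dehn filling of $W$ along another slope contains a non-separating sphere. In particular, the inequality holds for every torus in a rational homology sphere. It was previously known when $W$ is the exterior of a knot in an integral homology sphere.
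\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sintro}

A standard way to simplify a 3--manifold is to collapse a submanifold onto a handlebody with the same boundary. Such a map is called a pinch, and it has degree one. It is an old question whether a degree-one map $M\to N$ forces $g(M)\ge g(N)$, where $g$ denotes the Heegaard genus. Using work of Haken \cite{H1} and Waldhausen \cite{W2}, Li \cite[Conjecture 1.2]{L} restated this question as a conjecture about pinches. He proved the conjecture when the collapsed submanifold is the exterior of a knot in an integral homology sphere. In this paper we study pinches of general submanifolds bounded by a torus, and we settle the question for all such pinches of rational homology spheres.

The manifolds $M$, $V$ and $W$ below are compact, connected and orientable. We suppose that $M=V\cup_T W$, where $T=\partial W$ is a torus, and that $\partial M=\partial V-T$ is a possibly empty union of tori. The Heegaard genus of a manifold with boundary is the minimum over all Heegaard splittings, with no restriction on how the boundary components are divided between the two sides. For a slope $\alpha$ on $T$, we denote the Dehn fillings along $\alpha$ by $V(\alpha)$ and $W(\alpha)$. The minimal intersection number of two slopes is denoted by $\Delta(\alpha,\beta)$.

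\begin{definition}\label{Dpinch}
The kernel of $H_1(T;\mathbb{Q})\to H_1(W;\mathbb{Q})$ is one-dimensional. The slope $\lambda$ that spans it is the \emph{rational longitude} of $W$. We say that $V(\lambda)$ is obtained from $M$ by \emph{pinching} $W$.
\end{definition}

If $\lambda$ bounds an orientable surface in $W$, then there is a degree-one map $M\to V(\lambda)$ which is the identity on $V$. This is the torus case of Li's conjecture. We also allow $\lambda$ to be a nontrivial torsion class in $H_1(W;\mathbb{Z})$.

\begin{theorem}\label{Trational}
If $b_1(W)=1$, then $g(M)\ge g(V(\lambda))$. In particular, if $M$ is a rational homology sphere, then pinching either side of any torus in $M$ does not increase the Heegaard genus.
\end{theorem}

If $b_1(W)=1$, then $W(\alpha)$ is a rational homology sphere for every $\alpha\ne\lambda$. So Theorem~\ref{Trational} is a special case of our main theorem, which makes no assumption on the homology of $W$.

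\begin{theorem}\label{Tmain}
Suppose that, for every slope $\alpha\ne\lambda$, the manifold $W(\alpha)$ contains no non-separating 2--sphere. Then $g(M)\ge g(V(\lambda))$.
\end{theorem}

The hypothesis concerns $W$ alone; the manifold $V$ and the gluing map are arbitrary. It holds, for example, whenever no filling of $W$ other than $W(\lambda)$ is reducible. Thus the torus case of Li's conjecture is true unless $W$ is the exterior of a rationally null-homologous knot in a manifold with an $S^1\times S^2$ summand. We make no claim about that remaining case.

The tunnel number of a knot is one less than the Heegaard genus of its exterior. So we have the following.

\begin{corollary}\label{Ctunnel}
Let $K$ be a knot in a rational homology sphere and let $T$ be a torus disjoint from $K$. Let $K'$ be the knot obtained from $K$ by pinching the side of $T$ that does not contain $K$. Then the tunnel number of $K$ is at least that of $K'$.
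\end{corollary}

Theorem~\ref{Tmain} is deduced from the next result, which compares $M$ with $V$ itself.

\begin{theorem}\label{Tslope}
Suppose $V$ and $W$ are irreducible and $T$ is incompressible in $M$. Then there is a slope $\alpha$ on $T$ with the following properties.
\begin{enumerate}
\item $g(M)\ge g(V(\alpha))+g(W(\alpha))-1$.
\item If $W(\alpha)$ contains no non-separating 2--sphere and is not $S^3$, then $g(M)\ge g(V)$.
\item If $W(\alpha)\cong S^3$, then $g(M)\ge g(V)-1$, and $g(M)\ge g(V(\beta))$ for every slope $\beta$ with $\Delta(\alpha,\beta)=1$.
\end{enumerate}
\end{theorem}

The loss of one in part (3) does occur. Let $V$ be Seifert fibered over the M\"obius band with two exceptional fibers, and let $W$ be a 2--bridge knot exterior whose meridian is glued to the fiber. Then $g(M)=2$ by \cite{K}, while $\pi_1(V)$ has rank at least three. For general amalgamations, a lower bound on $g(M)$ in terms of the genera of the pieces, with a multiplicative loss, was given by Schultens \cite{S2}.

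The closest earlier results are those of Schirmer and Li. Schirmer \cite{Schi} proved that the tunnel number of a connected sum of two knots in $S^3$ is at least the tunnel number of each summand. Building on that work, Li \cite[Theorem 1.3]{L} proved Theorem~\ref{Trational} when $H_1(W;\mathbb{Z})\cong\mathbb{Z}$, and deduced Corollary~\ref{Ctunnel} for knots in $S^3$. We follow their general plan: untelescope a Heegaard splitting of $M$, keep the part that lies in $V$, and build a substitute for the part that lies in $W$. Our substitute is constructed differently, and we obtain new proofs of their theorems.

In section~\ref{Sround}, we find a Morse function on $M$ that realizes $g(M)$ and is constant along the circles of some slope $\alpha$ on $T$. This function induces a Morse function on $W(\alpha)$, and hence a Heegaard splitting of $W(\alpha)$ of some genus $h$. In section~\ref{Sreplace}, we reduce the theorems to a problem in dimension two, namely to extend a function from a circle to a disk with at most $h$ local extrema. In section~\ref{Stree}, we show that a loop in a rooted tree gives such an extension, with one local extremum for each turning point of a certain kind. In section~\ref{SReeb}, we obtain the tree from the Reeb graph of the function on $W(\alpha)$ and count these turning points. The hypothesis on spheres is used only in this count.

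\section{The position of the torus}\label{Sround}

\begin{notation}
For a Morse function $f$ on a 3--manifold, we denote the number of critical points of index $i$ by $n_i(f)$, and we put $\kappa(f)=n_1(f)-n_0(f)$. We denote the interval $[0,1]$ by $I$. Handlebodies and 3--balls are regarded as compression bodies, and the negative boundary of a compression body has no sphere component.
\end{notation}

Let $X$ be a compact connected orientable 3--manifold whose boundary is empty or consists of tori. A \emph{height function} on $X$ is a Morse function $f$ that is locally constant on $\partial X$ and has no critical point on $\partial X$. Such a function builds $X$ by attaching handles to a collar of those boundary tori along which $f$ increases inward. If we attach the handles in order of index, then the union of the collar with the 0-- and 1--handles is a compression body of Euler characteristic $-\kappa(f)$. Its positive boundary is a Heegaard surface of genus $1+\kappa(f)$. Hence
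\begin{equation}\label{Egenus}
g(X)\le 1+\kappa(f).
\end{equation}

\begin{definition}\label{Dround}
A torus $T$ is \emph{round of slope $\alpha$} with respect to $f$ if $f$ has no critical point on $T$ and $f|_T=u\circ p$, where $p:T\to S^1$ is a fibration whose fibers are circles of slope $\alpha$ and $u:S^1\to\mathbb{R}$ is a Morse function. The fibers over the critical points of $u$ are called \emph{critical circles}.
\end{definition}

The next two lemmas are a version, for Morse functions, of the good position used in \cite[Section 3]{L}.

\begin{lemma}\label{Lbody}
Let $C$ be a compression body and let $\mathcal{A}$ be a union of disjoint properly embedded $\pi_1$--injective annuli in $C$. Suppose no component of $\mathcal{A}$ has both boundary circles in $\partial_-C$. Then there is a Morse function $f:C\to I$ with $f^{-1}(0)=\partial_-C$ and $f^{-1}(1)=\partial_+C$ such that
\begin{enumerate}
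\item every critical point has index $0$ or $1$ and lies outside $\mathcal{A}\cup\partial C$, and
\item the critical set of the restriction of $f$ to each annulus is either empty or a core circle of nondegenerate minima.
\end{enumerate}
For any such function, $\kappa(f)=\chi(\partial_-C)-\chi(C)$.
\end{lemma}
\begin{proof}
The last statement follows from (1). Call an annulus \emph{spanning} if it meets $\partial_-C$. We use induction on the number of non-spanning annuli.

Let $\mathcal{D}$ be a union of disjoint disks, with boundary in $\partial_+C$, that cuts $C$ into $\partial_-C\times I$ and some 3--balls. Choose $\mathcal{D}$ so that $\mathcal{D}\cap\mathcal{A}$ has as few components as possible. A closed curve of intersection is trivial in $\mathcal{A}$, since $\mathcal{A}$ is $\pi_1$--injective. A curve or arc that is trivial in $\mathcal{A}$ would allow us to reduce the intersection by surgery on $\mathcal{D}$ along an innermost or outermost subdisk of $\mathcal{A}$. Thus $\mathcal{D}\cap\mathcal{A}$ consists of essential arcs of non-spanning annuli.

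If all the annuli are spanning, then they lie in $\partial_-C\times I$, where they are vertical for a suitable product structure \cite[Section 3]{W1}. The usual Morse function, with one critical point of index $1$ for each disk of $\mathcal{D}$, then has the required properties.

Suppose there is a non-spanning annulus. We claim that some non-spanning annulus $A$ has a $\partial$--compressing disk $E$ that meets $\mathcal{A}$ only in an essential arc of $A$. If $\mathcal{D}\cap\mathcal{A}\ne\emptyset$, we take the disk cut off by an outermost arc in $\mathcal{D}$. Otherwise the non-spanning annuli lie in $\partial_-C\times I$ and are parallel into $\partial_-C\times\{1\}$, again by \cite[Section 3]{W1}. We take $A$ to be an outermost one and choose $E$ disjoint from the copies of $\mathcal{D}$.

Cut $C$ along $\mathcal{A}$ and let $R$ be a regular neighborhood of $A\cup E$ on the side of $A$ that contains $E$. Then $R$ is a solid torus, $A$ is a longitudinal annulus in $\partial R$, and the frontier of $R$ is a disk $D$. The disk $D$ is properly embedded in $C$ and disjoint from $\mathcal{A}$. Let $C'$ be the union of compression bodies obtained by removing a collar of $\partial_+C$ and a neighborhood of $D$ from $C$. We define $f$ on $C-C'$ so that it has one critical point, of index $1$, and so that the annuli are vertical there.

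In $C'$, the solid torus $R$ gives a parallelism between $A$ and an annulus in $\partial_+C'$, and it misses the other annuli. So there is a collar of $\partial_+C'$ that contains $A\cap C'$, in which $A$ has a single circle of minima and the other annuli are vertical. We extend $f$ over this collar using the collar coordinate. What remains is a union of compression bodies containing fewer non-spanning annuli, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{Lround}
Under the hypotheses of Theorem~\ref{Tslope}, there is a height function $f$ on $M$ such that $g(M)=1+\kappa(f)$ and $T$ is round with respect to $f$.
\end{lemma}
\begin{proof}
The hypotheses imply that $M$ is irreducible and $\partial M$ is incompressible. By Scharlemann and Thompson \cite{ST}, the handles of a minimal genus Heegaard splitting can be rearranged to give a strongly irreducible generalized Heegaard splitting
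\[
M=(A_0\cup_{P_0}B_0)\cup_{F_1}\dots\cup_{F_m}(A_m\cup_{P_m}B_m).
\]
Here $A_i$ and $B_i$ are unions of compression bodies with positive boundary $P_i$, the surfaces $F_i$ are incompressible, and
\[
\sum_i\bigl(\chi(\partial_-A_i)-\chi(A_i)\bigr)=g(M)-1.
\]
Let $\Sigma$ be the union of the $P_i$'s and $F_i$'s. By \cite[Lemma 6]{S1}, an incompressible surface can be isotoped to meet $\Sigma$ only in curves that are essential in both surfaces. Among such positions of $T$, choose one with the fewest curves.

If $T\cap\Sigma=\emptyset$, then $T$ lies in a compression body and is parallel to a component of its negative boundary. So we may assume that $T$ is a component of a regular level of a height function $f$ associated with the generalized splitting. In a product neighborhood of $T$, replace $T$ by the graph of $\epsilon\cos p$, where $p:T\to\mathbb{R}/2\pi\mathbb{Z}$ is any fibration by circles. The new torus is round.

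If $T\cap\Sigma\ne\emptyset$, then $T$ meets each compression body $C$ in $\pi_1$--injective annuli. An annulus with both boundary circles in $\partial_-C$ would be parallel into $\partial_-C$, and pushing an outermost one across $\partial_-C$ would remove two curves. So Lemma~\ref{Lbody} applies. We use the functions it provides on the $A_i$'s and their negatives on the $B_i$'s. After adding constants and making the functions standard near $\Sigma$, we obtain a height function $f$ with $\kappa(f)=g(M)-1$. The components of the level sets of $f|_T$ are parallel essential circles, and the critical ones are nondegenerate. Hence $T$ is round.
\end{proof}

\section{Replacing $W$}\label{Sreplace}

In this section we fix a function $f$ as in Lemma~\ref{Lround}, and we let $\alpha$, $p$ and $u$ be as in Definition~\ref{Dround}. After a small perturbation, we may assume that the critical points of $f$ and of $u$ all have different values.

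Along a critical circle, the derivative of $f$ normal to $T$ is nonzero. We assign a \emph{type} to each critical point of $u$ according to the following table.
\[
\begin{array}{c|cc}
 & \text{minimum of $u$} & \text{maximum of $u$}\\ \hline
\text{$f$ increases into $W$} & 0 & 1\\
\text{$f$ decreases into $W$} & 2 & 3
\end{array}
\]
Let $m_i$ be the number of critical points of type $i$. Minima and maxima alternate around the circle, so $m_0-m_1=m_3-m_2$. The next lemma says that only $u$ and the types matter when we change the manifold on one side of $T$.

\begin{lemma}\label{Lglue}
Let $X_0$ and $X_1$ be 3--manifolds glued along $T$. Let $f_i$ be a Morse function on $X_i$ that has no critical point on $T$ and restricts to $u\circ p$. Suppose that, along each critical circle, exactly one of $f_0$ and $f_1$ increases inward. Then $f_0\cup f_1$ can be smoothed in a small neighborhood of $T$ without creating critical points.
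\end{lemma}
\begin{proof}
Let $s$ be the normal coordinate in a product neighborhood of $T$, with $s\le0$ in $X_0$. Extend both functions smoothly across $T$ and write $f_1-f_0=sr$, where $r$ is smooth. Choose a smooth function $\psi$ with $0\le\psi'\le1$, such that $\psi(s)=0$ for $s\le-\epsilon$ and $\psi(s)=s$ for $s\ge\epsilon$. Put $F=f_0+\psi(s)r$. Where $|s|\le\epsilon$, the derivative of $F$ along $T$ differs from that of $u\circ p$ by $O(\epsilon)$, and
\[
\partial_sF=(1-\psi')\,\partial_sf_0+\psi'\,\partial_sf_1+O(\epsilon).
\]
Near the critical circles, $\partial_sf_0$ and $\partial_sf_1$ are nonzero and have the same sign. So $F$ has no critical point with $|s|\le\epsilon$ if $\epsilon$ is small.
\end{proof}

We first fill both sides along $\alpha$. Identify $T$ with $\partial D^2\times S^1$ so that $p$ is the second projection. Let $\eta:S^1\to\mathbb{R}$ be a $C^1$--small function which is a positive constant near each critical point of type $0$ or $1$, and a negative constant near each critical point of type $2$ or $3$. On $D^2\times S^1$ define
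\[
f^{\pm}(z,\theta)=u(\theta)\pm\eta(\theta)(1-|z|^2).
\]
The critical points of $f^\pm$ are the points $(0,\theta)$ with $u'(\theta)=0$. For $f^-$, the index equals the type of $\theta$. For $f^+$, the types $0,1,2,3$ give the indices $2,3,0,1$ respectively.

By Lemma~\ref{Lglue}, the functions $f|_W$ and $f^-$ give a Morse function $\hat f$ on $W(\alpha)$. Since $\eta$ is small, its critical points have different values. Let
\[
h=1+\kappa(\hat f)=1+\kappa(f|_W)+m_1-m_0.
\]
By \eqref{Egenus}, $h\ge g(W(\alpha))$. Since $g(M)=1+\kappa(f|_V)+\kappa(f|_W)$, we have
\begin{equation}\label{Eh}
g(M)=\kappa(f|_V)+m_0-m_1+h.
\end{equation}
Similarly, $f|_V$ and $f^+$ give a height function on $V(\alpha)$. Hence
\begin{equation}\label{Ecap}
g(V(\alpha))\le 1+\kappa(f|_V)+m_3-m_2=g(M)-h+1.
\end{equation}

To fill $V$ along other slopes, we use functions that are constant on the fibers of a circle bundle over a disk.

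\begin{definition}\label{Dext}
Regard the domain of $u$ as the boundary of a disk $D$. A \emph{planar extension} of $u$ is a Morse function $U:D\to\mathbb{R}$, with no critical point on $\partial D$, such that $U|_{\partial D}=u$, $U$ increases inward at the points of type $0$ and $1$, and $U$ decreases inward at the points of type $2$ and $3$. We denote the number of local extrema of $U$ in the interior of $D$ by $e(U)$.
\end{definition}

The related problem of finding an extension with no critical points at all was studied by Blank and Laudenbach \cite{BL}.

\begin{lemma}\label{Lcost}
Let $U$ be a planar extension of $u$. Then
\begin{enumerate}
\item $g(V(\beta))\le g(M)-h+e(U)$ for every slope $\beta$ with $\Delta(\alpha,\beta)=1$, and
\item $g(V)\le g(M)-h+\max\{e(U),1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ be the number of saddles of $U$. As $t$ increases, the Euler characteristic of $\{U\le t\}$ goes up by one at each interior extremum and each point of type $0$. It goes down by one at each saddle and each point of type $1$, and it does not change at the points of type $2$ and $3$. Since $\chi(D)=1$,
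\[
s=m_0-m_1-1+e(U).
\]
Identify $T$ with $\partial D\times S^1$ so that $p$ is now the first projection and $\partial D\times\{*\}$ has slope $\beta$. Pull $U$ back to $D\times S^1$. A critical point of $U$ of index $i$ gives a circle of critical points, which we perturb to two critical points of indices $i$ and $i+1$. The resulting Morse function has $\kappa=s$, and by Lemma~\ref{Lglue} it can be glued to $f|_V$. By \eqref{Egenus} and \eqref{Eh},
\[
g(V(\beta))\le1+\kappa(f|_V)+s=g(M)-h+e(U).
\]

For part (2), if $e(U)=0$, we first introduce a cancelling pair consisting of a saddle and an extremum. Remove from $D$ a small open disk that contains one extremum and is bounded by a level curve. The construction above then gives a Morse function on $T\times I$ that is constant on the new boundary torus, and $\kappa$ is still the number of saddles. Since $V\cup(T\times I)\cong V$, part (2) follows.
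\end{proof}

The main step is the following proposition, which is proved in the last two sections.

\begin{proposition}\label{Pext}
If $W(\alpha)$ contains no non-separating 2--sphere, then $u$ has a planar extension $U$ with $e(U)\le h$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Tslope}]
Part (1) follows from \eqref{Ecap}, since $h\ge g(W(\alpha))$. In parts (2) and (3), let $U$ be given by Proposition~\ref{Pext}. If $h\ge1$, then Lemma~\ref{Lcost} gives $g(V)\le g(M)$. As Dehn filling does not increase Heegaard genus, all the conclusions hold in this case. If $h=0$, then $W(\alpha)\cong S^3$ and $e(U)=0$, and the two parts of Lemma~\ref{Lcost} give the two inequalities of part (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Heegaard genus is additive under connected sum \cite{H2, CG}. So we may replace $V$ and $W$ by their prime summands containing $T$; this changes neither $\lambda$ nor the validity of the hypothesis. Thus we assume that $V$ and $W$ are irreducible.

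If $W$ is a solid torus, then $M=V(\lambda)$. If $V$ is a solid torus, then $g(V(\lambda))\le1$ and we only need to consider the case $M\cong S^3$. In that case $\lambda$ is a longitude of $V$, so $V(\lambda)\cong S^3$.

In the remaining case $T$ is incompressible. Let $\alpha$ be the slope in Theorem~\ref{Tslope}. If $\alpha=\lambda$, then $b_1(W(\alpha))\ge1$, and part (1) gives $g(M)\ge g(V(\lambda))$. If $\alpha\ne\lambda$ and $W(\alpha)\not\cong S^3$, then part (2) gives $g(M)\ge g(V)\ge g(V(\lambda))$. If $W(\alpha)\cong S^3$, then $W$ is the exterior of a knot with meridian $\alpha$ and longitude $\lambda$. So $\Delta(\alpha,\lambda)=1$, and part (3) gives $g(M)\ge g(V(\lambda))$.
\end{proof}

\section{Loops in a tree}\label{Stree}

In this section, $u:S^1\to\mathbb{R}$ is any Morse function whose minima have been given types $0$ or $2$ and whose maxima have been given types $1$ or $3$.

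Let $\Theta$ be a finite tree with a continuous real-valued function, called height, which is strictly monotone on each edge. Let $\gamma:S^1\to\Theta$ be a continuous map such that
\begin{enumerate}
\item[(a)] the height of $\gamma(\theta)$ is $u(\theta)$ for every $\theta$,
\item[(b)] the critical points of $u$ are mapped to distinct vertices, and
\item[(c)] the critical points of type $0$ and $3$ are mapped to leaves.
\end{enumerate}
By (a) and (b), $\gamma$ is a closed edge path. Choose $\theta_0\in S^1$ such that $o=\gamma(\theta_0)$ is not a vertex. We subdivide $\Theta$ at $o$ and call $o$ the \emph{root}. For a vertex $v\ne o$, the first edge of the path from $v$ to $o$ is the \emph{parent edge} of $v$.

\begin{definition}\label{Dtip}
A critical point $\theta$ of type $1$ or $2$ is a \emph{tip} if, at $\theta$, the path $\gamma$ both arrives at and leaves the vertex $\gamma(\theta)$ along its parent edge.
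\end{definition}

\begin{lemma}\label{Ltree}
There is a planar extension $U$ of $u$ such that $e(U)$ equals the number of tips.
\end{lemma}
\begin{proof}
We cut the disk $D$ along chords, as in the usual description of a plane tree by its contour. The midpoint of an edge of $\Theta$ divides $\Theta$ into two parts. The preimage under $\gamma$ of the part not containing $o$ is a finite union of arcs, which we call the \emph{excursions} of this edge. Any two excursions, of the same edge or of different edges, are nested or disjoint, and they have no endpoint in common. So we can join the two endpoints of each excursion by a chord of $D$, with all the chords pairwise disjoint. We define $U$ on a chord to be the height of the corresponding midpoint.

Let $Q$ be one of the pieces into which the chords cut $D$. Its boundary consists alternately of chords and arcs of $\partial D$. The path $\gamma$ takes each of these arcs from a midpoint, through one vertex, to a midpoint. Two arcs adjacent to the same chord are mapped to the same side of the corresponding midpoint. Hence all the arcs of $Q$ pass through the same vertex $v$.

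A chord of $Q$ belongs to the parent edge of $v$ if and only if $Q$ lies on the same side of this chord as its excursion, that is, if and only if the chord separates $Q$ from $\theta_0$. So if $v\ne o$, exactly one chord of $Q$ belongs to the parent edge.

Call a chord of $Q$ \emph{upper} or \emph{lower} according as its height is greater or less than that of $v$. Along $\partial Q$, upper and lower chords alternate, except across an arc that contains a critical point of $u$. By (b), $Q$ has at most one such arc. We extend $U$ over $Q$ using one of the following models. In each case we use product strips to bring the chords of the model to the required heights, and then identify its remaining boundary arcs with those of $Q$ by height-preserving maps.

\emph{Case (1)}. The piece $Q$ contains no critical point of $u$. Then it has $n$ upper and $n$ lower chords, for some $n\ge1$. If $n=1$, we use the height function on a rectangle. If $n\ge2$, we use a small perturbation of $\mathrm{Re}(z^n)$ on a neighborhood of $0\in\mathbb{C}$, with $n-1$ saddles and no other critical point.

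\emph{Case (2)}. The piece $Q$ contains a critical point $\theta$ and has only one chord. By symmetry, suppose $\theta$ is a maximum of $u$. If $\theta$ has type $3$, we use the height function on the upper half of a round disk, which has no critical point. Suppose $\theta$ has type $1$. The chord belongs to the parent edge of $v$, so $\theta$ is a tip. Cut the unit disk along a line that misses the origin, and use the function $-|z|^2$ on the part containing the origin. The circular part of the boundary plays the role of the chord. This model has exactly one local extremum.

\emph{Case (3)}. The piece $Q$ contains a critical point $\theta$ and has more than one chord. Again suppose $\theta$ is a maximum of $u$. The alternation shows that $Q$ has $n+1$ lower and $n$ upper chords, for some $n\ge1$. In particular $v$ is not a leaf, so $\theta$ has type $1$ by (c). If $n=1$, we use the height function on a rectangle from which a small half-disk has been removed along the bottom side. The top of the notch is a maximum of the boundary function at which the height increases inward, and there is no interior critical point. If $n\ge2$, we cut $Q$ along an extra chord at a height slightly above that of $v$. We choose this chord to separate $\theta$ and the two adjacent lower chords from the other chords. One of the resulting pieces is the case $n=1$, and the other is as in Case (1).

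Every chord is upper for the piece on one side and lower for the piece on the other side, and the models are products near their chords. So they fit together to form a planar extension $U$. Its local extrema come from the tips in Case (2), one for each. Every tip occurs in Case (2), because only one chord of a piece belongs to the parent edge.
\end{proof}

\section{The Reeb graph}\label{SReeb}

In this section we prove Proposition~\ref{Pext}. Let $Y=W(\alpha)$ and suppose every 2--sphere in $Y$ is separating. Let $\hat f:Y\to\mathbb{R}$ be the Morse function of section~\ref{Sreplace}, and let $k=\{0\}\times S^1$ be the core of the filling solid torus.

The restriction of $\hat f$ to $k$ is $u-\eta$. This function has the same critical points as $u$, and its critical values occur in the same order. So it differs from $u$ by orientation-preserving diffeomorphisms of $S^1$ and $\mathbb{R}$, and it suffices to find a planar extension of $\hat f|_k$ with at most $h$ local extrema. Recall that a critical point of type $i$ on $k$ is a critical point of $\hat f$ of index $i$.

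Let $\Gamma$ be the Reeb graph of $\hat f$, that is, the quotient of $Y$ in which each component of each level set is collapsed to a point. It has one vertex for each critical point. The function $\hat f$ induces a height on $\Gamma$, and different vertices have different heights. A point in the interior of an edge represents a closed orientable surface, whose genus we call the \emph{genus} of the edge. A critical point of index $0$ or $3$ gives a leaf whose edge has genus zero. A critical point of index $1$ gives one of the following:
\begin{enumerate}
\item a \emph{merge}, which has two lower edges of genera $a$ and $b$ and one upper edge of genus $a+b$, or
\item a \emph{source}, which has one lower edge of genus $a$ and one upper edge of genus $a+1$.
\end{enumerate}
Turning these upside down, we obtain the two kinds of vertices of index $2$, which we call \emph{splits} and \emph{sinks} respectively.

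Let $j$ be the number of sources. By counting each edge at its upper endpoint, we see that $\chi(\Gamma)$ equals $n_0(\hat f)$ minus the number of merges. There are $n_1(\hat f)-j$ merges, so
\begin{equation}\label{Ereeb}
h=1+n_1(\hat f)-n_0(\hat f)=j+b_1(\Gamma).
\end{equation}

We view the genus as an upward flow on $\Gamma$. One unit is created at each source, one unit is absorbed at each sink, and the flow is conserved at all other vertices. So there are $j$ ascending edge paths, which we call \emph{strands}, such that one strand starts at each source, one strand ends at each sink, and an edge of genus $a$ lies in exactly $a$ strands.

An edge of $\Gamma$ is a \emph{bridge} if removing its interior disconnects $\Gamma$. The map $Y\to\Gamma$ has connected fibers, so an edge that is not a bridge represents a non-separating surface. By hypothesis this surface is not a sphere. Therefore
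\begin{equation}\label{Estrand}
\text{every edge that is not a bridge lies in a strand.}
\end{equation}

A \emph{cluster} is a component of the union of the edges that are not bridges. Every vertex of a cluster meets at least two of its edges. Let $\Theta$ be the quotient of $\Gamma$ in which two points are identified if they lie in the same cluster and have the same height. Each cluster $B$ becomes an interval $I_B$, and these intervals are pairwise disjoint. Since the remaining edges are bridges, $\Theta$ is a tree. We take the images of the vertices of $\Gamma$ as the vertices of $\Theta$. They are distinct, and we use the same letter for a vertex and its image.

Let $\gamma$ be the composition $k\subset Y\to\Gamma\to\Theta$. It satisfies conditions (a)--(c) of section~\ref{Stree} for the function $\hat f|_k$. Choose a root $o$ on $\gamma$ whose height is not a critical value of $\hat f$. By Lemma~\ref{Ltree} and \eqref{Ereeb}, Proposition~\ref{Pext} follows from the next lemma.

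\begin{lemma}\label{Lcount}
The number of tips is at most $j+b_1(\Gamma)$.
\end{lemma}
\begin{proof}
A strand is ascending, so it is mapped homeomorphically to an arc in $\Theta$. The point of this arc closest to $o$ is called the \emph{foot} of the strand. As $\Theta$ is a tree, if the arc contains a vertex $v\ne o$ but not the parent edge of $v$, then $v$ is the foot. Let $j_0$ be the number of strands whose foot is an endpoint of the arc. For each cluster $B$, let $j_B$ be the number of strands whose foot is an interior point of the arc and lies in $I_B$. Clearly
\begin{equation}\label{Efeet}
j_0+\sum_B j_B\le j.
\end{equation}

\begin{claim}\label{Cends}
At most $j_0$ tips lie at sources and sinks.
\end{claim}

Suppose a tip lies at a source $v$. It is a maximum of $\hat f|_k$, so the parent edge of $v$ lies below $v$. The strand that starts at $v$ does not contain this edge, and hence its foot is the endpoint $v$. The same argument applies to a sink and the strand that ends there. Different tips give different feet, so the claim holds.

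\smallskip

For a cluster $B$, let $t_B$ be the height of the point of $I_B$ closest to $o$. If $o\in I_B$, then no vertex of $B$ has height $t_B$. Otherwise $B$ has exactly one vertex $v_B$ at this height, and the parent edge of $v_B$ lies in a bridge. For a vertex $v$ of $B$ of height different from $t_B$, let $d(v)$ be the number of edges of $B$ that leave $v$ in the direction of the height $t_B$. So we count lower edges if $v$ is above $t_B$, and upper edges if $v$ is below $t_B$. Let $x_B$ and $z_B$ be the numbers of vertices of $B$ with $d(v)=2$ and $d(v)=0$ respectively.

\begin{claim}\label{Cmerge}
At most $\sum_B x_B$ tips lie at merges and splits.
\end{claim}

Suppose a tip lies at a merge $v$. Near this critical point there are coordinates in which $\hat f$ is a constant plus $|z|^2-\theta^2$ and $k$ is the axis $z=0$. So $k$ runs along the core of the 1--handle, and its two branches descend along the two different lower edges of $v$ in $\Gamma$. In $\Theta$, both branches run along the parent edge of $v$. Thus the two lower edges lie in one cluster $B$, and the parent edge is the edge of $I_B$ just below $v$. This means that $v$ is above $t_B$ and $d(v)=2$. The argument for a split is symmetric, and the claim holds.

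\begin{claim}\label{Ccluster}
For each cluster $B$, we have $x_B\le b_1(B)+j_B$.
\end{claim}

Let $n_B$ be the number of points of $B$ at height $t_B$. Subdivide $B$ at these points, and count each edge at the endpoint whose height is farther from $t_B$. This gives
\[
\chi(B)=n_B+\sum_v\bigl(1-d(v)\bigr)=n_B+z_B-x_B,
\]
where the sum is over the vertices of height different from $t_B$. Hence
\[
x_B=b_1(B)+(n_B-1)+z_B.
\]
It remains to find $(n_B-1)+z_B$ strands that are counted in $j_B$.

At least $n_B-1$ of the points of $B$ at height $t_B$ lie in the interiors of edges of $\Gamma$. By \eqref{Estrand}, each such point $y$ lies in the interior of a strand. Near $y$, this strand is mapped into $I_B$. The image of $y$ is either $o$ or $v_B$, and in the latter case the parent edge does not lie in $I_B$. So the image of $y$ is the foot. Different points $y$ give different strands, since a strand attains each height at most once.

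Now let $v$ be a vertex of $B$ with $d(v)=0$, and suppose by symmetry that $v$ is above $t_B$. Since $v$ meets at least two edges of $B$, it is a split whose two upper edges lie in $B$ and whose lower edge is a bridge. By \eqref{Estrand}, some strand passes through $v$. It arrives along the bridge and leaves along an upper edge. However, the parent edge of $v$ in $\Theta$ is the edge of $I_B$ just below $v$. So $v$ is the foot of this strand, and it is an interior point of the strand. The $z_B$ strands obtained in this way have distinct feet, none of which is at height $t_B$. Therefore $j_B\ge(n_B-1)+z_B$, and the claim holds.

\smallskip

A tip has type $1$ or $2$, so it lies at a source, a sink, a merge or a split. By the three claims and \eqref{Efeet}, the number of tips is at most
\[
j_0+\sum_B\bigl(b_1(B)+j_B\bigr)\le j+b_1(\Gamma).\qedhere
\]
\end{proof}

\end{document}
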